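\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Value of Lotteries in Allocation with Peer Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal allocates a good without transfers among $n$ agents who hold information about one another. Niemeyer and Preusser (2024) showed that optimal dominant-strategy mechanisms may need lotteries. We determine how much lotteries are worth and how large they must be. Suppose each agent has at most $m$ types and each lottery may involve at most $\kappa\ln m$ agents. As $m$ grows, the share of the optimal payoff that can be secured in every environment converges to the root $t\in(0,1)$ of $t-1-\ln t=1/\kappa$. Deterministic mechanisms secure exactly $2/n$ of the optimum when the number of types is unrestricted, and a share of order $(\ln m)/m$ when the number of agents is unrestricted. In some environments a coin flip between two agents attains the first best, while no deterministic mechanism does appreciably better than ignoring all reports. Small lotteries also gain nothing in large environments with independently drawn peer values, although agents there are informationally small.
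\end{abstract}

\section{Introduction}

This paper asks what an institution gives up when it allocates on the basis of peer assessments but is unwilling to draw lots. A research council may accept a draw among a few shortlisted proposals and still reject a draw among hundreds. A firm that fills a post on the advice of its staff may reject any draw. We measure the cost of such restrictions.

We use the model of Niemeyer and Preusser (2024). A principal has one good, every agent wants it, and each agent's type is informative about the value of allocating to the others. There are no transfers. A mechanism is dominant-strategy incentive-compatible (DIC) exactly when no agent's report affects that agent's own chance of winning.

A central finding of their paper is that lotteries are part of optimal design. Outside two special cases the set of DIC mechanisms has stochastic extreme points, and with rich type spaces nearly all extreme points are stochastic. These results do not say how much the principal gains. In their example, a deterministic mechanism still earns $6/7$ of the optimum. Nor do they say how much randomization is needed. Their example flips a coin between two agents, whereas their approximately optimal ranking-based mechanisms draw from a fixed fraction of the whole population.

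We answer both questions. The \emph{lottery size} of a mechanism is the largest number of agents who have a positive chance of winning at the same type profile. Let $m$ bound the number of types per agent, so that $\ln m$ measures the length of a report.

Our main result identifies the trade-off between lottery size and performance. In every environment, and for any number of agents, lotteries of size $O(\varepsilon^{-2}\ln(m/\varepsilon))$ secure a share $1-\varepsilon$ of the optimal payoff (Theorem~\ref{thm:tickets}). It is enough to hand out equal tickets at random and to cancel those that an agent's own report could bring into conflict. No other design has a better asymptotic guarantee. With lotteries of size $\kappa\ln m$, the best guarantee converges to the solution of
\[
t-1-\ln t=1/\kappa,\qquad t\in(0,1),
\]
and the ticket scheme attains it (Theorem~\ref{thm:exact}). The lottery must therefore be large compared with the length of a report, but it need not grow with the population. The same formula gives the guarantee of deterministic mechanisms when there are $\kappa\ln m$ units to allocate (Corollary~\ref{cor:units}).

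Without lotteries, the principal may lose almost everything. With $n$ agents, deterministic mechanisms guarantee exactly $2/n$ of the optimum. The worst case is an environment in which a coin flip always selects a best agent, while every deterministic mechanism is essentially no better than ignoring the reports. The same separation holds between lottery sizes $k+1$ and $k$ for every $k$ (Theorem~\ref{thm:rich}). When the number of agents is unrestricted, lotteries of fixed size $k$ guarantee a share of order $((\ln m)/m)^{1/k}$ (Theorem~\ref{thm:fixed}).

These failures are not confined to specially designed environments. If peer values are drawn independently, then with high probability large lotteries attain the first best and small ones gain nothing over a constant allocation (Theorem~\ref{thm:random}). This happens under the very conditions that make ranking-based mechanisms approximately optimal.

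The difficulty lies in the negative results. They must cover every mechanism with small lotteries, including mechanisms tailored to the environment, and there is no usable description of this class. We count these mechanisms instead of describing them. The key step is an inequality showing that, in a suitably weighted random mechanism, the commitments that meet at a type profile are rarely in each other's way. It follows that there are too few mechanisms with small lotteries for any of them to fit a random environment better than a constant allocation or independent sampling does.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:tickets} and~\ref{sec:exact} establish the trade-off, Section~\ref{sec:small} treats deterministic mechanisms and small lotteries, and Section~\ref{sec:random} treats random environments. Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:end} concludes. The proofs are in Appendix~\ref{app}.

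\section{Model}\label{sec:model}

\paragraph{Environment.}
There are $n\ge2$ agents. Agent $i$ has a private type $\theta_i$ in a finite set $\Theta_i$ and maximizes the probability of receiving the good. The principal earns $u_i\in[-1,1]$ from allocating to $i$ and $0$ from keeping the good. An \emph{environment} consists of the type spaces and a joint distribution $\mu$ of types and payoffs. The \emph{peer value} of $i$ is $\bar u_i(\theta_{-i})=\E[u_i\mid\theta_{-i}]$.

\paragraph{Mechanisms.}
Under DIC, agent $i$'s winning probability depends on $\theta_{-i}$ alone. We call a pair $v=(i,\theta_{-i})$ a \emph{line} and identify it with the set of profiles $\{(\theta_i,\theta_{-i}):\theta_i\in\Theta_i\}$. Lines are the vertices of the feasibility graph of Niemeyer and Preusser. Let $V$ be the set of lines. Every profile lies on $n$ lines, one for each agent.

A DIC mechanism is a function $q\colon V\to[0,1]$ such that $\sum_{v\ni\theta}q_v\le1$ at every profile $\theta$. It gives the principal
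\[
U(q)=\sum_{v\in V}w_vq_v,\qquad\text{where } w_{(i,\theta_{-i})}=\mu(\theta_{-i})\,\bar u_i(\theta_{-i}).
\]
Let $\OPT$ be the maximum of $U$. An optimal mechanism has $q_v=0$ whenever $w_v<0$. From now on, all mechanisms are DIC.

\paragraph{Lottery size.}
\begin{definition}
A mechanism $q$ has \emph{lottery size at most $k$} if every profile lies on at most $k$ lines with $q_v>0$. Let $\OPT_k$ be the highest payoff from such a mechanism.
\end{definition}

The probabilities within a lottery are unrestricted. A mechanism of lottery size one can be rounded to a deterministic mechanism without loss, so $\OPT_1$ is the optimal deterministic payoff. Since $U$ is linear, the principal cannot exceed $\OPT_k$ by drawing a mechanism of lottery size $k$ before hearing the reports.

Let $g_k(n,m)$ be the infimum of $\OPT_k/\OPT$ over environments with $n$ agents, at most $m$ types per agent, and $\OPT>0$. This \emph{guarantee} is nonincreasing in $m$. It is also nonincreasing in $n$, because we can add an agent with payoff zero and an irrelevant type. We write $g_k(n,\infty)$ and $g_k(\infty,m)$ for the limits.

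\paragraph{Random environments.}
Let each agent have $m$ types, and let the type profile be uniformly distributed. Draw a table $(X_v)_{v\in V}$ of i.i.d.\ numbers in $[0,1]$, and set $u_i=X_{(i,\theta_{-i})}$ at profile $\theta$. The principal knows the table when designing the mechanism. The peer value on line $v$ is $X_v$, and
\[
U(q)=\frac1M\sum_{v\in V}X_vq_v,\qquad M=m^{n-1}.
\]
We call this a \emph{random environment}. Probabilistic statements about its optimal payoffs refer to the draw of the table.

\section{Ticket Mechanisms}\label{sec:tickets}

Any mechanism $q$ can be turned into one with small lotteries. Fix $k$ and a fill rate $\tau\in(0,1)$.

\begin{definition}[Ticket mechanism]
Before hearing reports, give each line $v$ a Poisson number $N_v$ of tickets with mean $\tau kq_v$, independently across lines. A profile is \emph{overbooked} if the lines through it hold more than $k$ tickets in total. Line $v$ receives probability $N_v/k$ if none of its profiles is overbooked, and probability $0$ otherwise.
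\end{definition}

For every draw of the tickets, this is a DIC mechanism of lottery size at most $k$. An agent's tickets are cancelled whenever some report of that agent would lead to overbooking. Define
\[
h(\tau)=\tau-1-\ln\tau .
\]
This function decreases from $\infty$ to $0$ on $(0,1]$.

\begin{theorem}\label{thm:tickets}
For all $n,m,k$ and $\tau\in(0,1)$,
\[
g_k(n,m)\ \ge\ \tau\bigl(1-me^{-kh(\tau)}\bigr).
\]
In particular, $g_k(n,m)\ge1-\varepsilon$ whenever $k\ge8\varepsilon^{-2}\ln(2m/\varepsilon)$.
\end{theorem}

The number of tickets at a profile fluctuates around a mean of at most $\tau k$. An agent can reach $m$ profiles by changing their report, so the principal must leave room for fluctuations that have probability about $1/m$. Small lotteries fluctuate more relative to their size, and so they force a lower fill rate.

\section{The Trade-off Between Lottery Size and Performance}\label{sec:exact}

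Ticket mechanisms look wasteful. The principal could coordinate commitments across lines to avoid overbooking, or give different agents different odds. Our main result shows that neither improves the guarantee.

For $\kappa\in(0,\infty)$, let $t(\kappa)\in(0,1)$ solve $h(t)=1/\kappa$. Put $t(0)=0$ and $t(\infty)=1$.

\begin{theorem}\label{thm:exact}
If $m\to\infty$ and $k/\ln m\to\kappa\in[0,\infty]$, then $g_k(\infty,m)\to t(\kappa)$.
\end{theorem}

Thus lotteries of size $k$ are approximately optimal in all environments if and only if $k/\ln m\to\infty$. They secure a positive share if and only if $k/\ln m$ stays away from zero. For example, $t(1)\approx0.16$, $t(10)\approx0.62$ and $t(100)\approx0.87$. For large $\kappa$, the loss is about $\sqrt{2/\kappa}$.

The hard environments are random environments in which about $(\ln m)^2$ agents have value $1$ at each profile and the others have value $0$. A lottery among the valuable agents is nearly first-best.

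To bound the payoff from smaller lotteries, we round their probabilities to a grid and draw a rounded mechanism at random, with weights that favor a large total allocation. If a commitment on a line often faced obstruction at its profiles, it would almost never be made, since the obstructions at the $m$ profiles are conditionally independent. Commitments that are made must therefore face obstruction with probability little more than $1/m$ per profile (Lemma~\ref{lem:blocking}). The commitments at a profile then behave like a Poisson sample that is rarely overbooked, and the fill rate of such a sample cannot exceed $t(\kappa)$.

The result also settles when lotteries can be dispensed with if there are several goods. With $k$ units and unit demand, a mechanism is a function $q\colon V\to[0,1]$ with $\sum_{v\ni\theta}q_v\le k$ at every profile.

\begin{corollary}\label{cor:units}
Suppose there are $k$ units and at most $m$ types per agent. If $m\to\infty$ and $k/\ln m\to\kappa$, then the worst-case ratio of the optimal deterministic payoff to the optimal payoff, over all numbers of agents and all environments, converges to $t(\kappa)$.
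\end{corollary}

\section{Deterministic Mechanisms and Small Lotteries}\label{sec:small}

We now hold the lottery size fixed. First let the number of types be unrestricted.

\begin{theorem}\label{thm:rich}
Let $n>k\ge1$ and $\varepsilon>0$. There is an environment with $n$ agents and payoffs in $\{0,1\}$ such that:
\begin{enumerate}
\item a mechanism that draws uniformly among $k+1$ agents earns $1$;
\item allocating uniformly without consulting anyone earns $(k+1)/n$;
\item every mechanism of lottery size at most $k$ earns at most $(k+1)/n+\varepsilon$.
\end{enumerate}
Moreover,
\[
g_1(n,\infty)=\frac2n\qquad\text{and}\qquad\frac kn\le g_k(n,\infty)\le\frac{k+1}n .
\]
\end{theorem}

One more participant in the lottery can make the difference between using all the information and using none of it. The guarantee $2/n$ is attained by a very limited institution: two fixed agents compete, and the other agents' reports decide which of the two is eligible. No deterministic procedure has a better worst case.

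Next let the number of agents be unrestricted. All extreme mechanisms are deterministic when $m=2$ (Niemeyer and Preusser 2024, Theorem 2). The next result gives the rate at which the guarantee decays as types are added.

\begin{theorem}\label{thm:fixed}
For every fixed $k\ge1$, as $m\to\infty$,
\[
g_k(\infty,m)=\Theta\Bigl(\bigl((\ln m)/m\bigr)^{1/k}\Bigr).
\]
\end{theorem}

Here ticket mechanisms give the right power of $m$. The logarithmic improvement uses the fact that three lines cannot form a triangle.

\section{Random Environments}\label{sec:random}

The preceding results are worst-case statements. We now fix any distribution $F$ on $[0,1]$ and draw the peer values from it. Let $\rho$ be its mean and $u^*$ the top of its support. In a large environment, ignoring the reports earns about $\rho$, and no allocation earns more than $u^*$.

\begin{theorem}\label{thm:random}
Consider random environments drawn from $F$, where $n\to\infty$ and $\ln m=o(n)$. The following limits hold in probability.
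\begin{enumerate}
\item $\OPT\to u^*$. If $k/\ln m\to\infty$, then also $\OPT_k\to u^*$.
\item If $k^2(\ln n)\bigl((\ln n)/m\bigr)^{1/k}\to0$, then $\OPT_k\to\rho$.
\end{enumerate}
\end{theorem}

Deterministic mechanisms thus gain nothing once $m/(\ln n)^2\to\infty$. Suppose $m=n$, which is about the number of reports available when each agent nominates one peer. Then lotteries of size $\ln n/(4\ln\ln n)$ gain nothing, while lotteries much larger than $\ln n$ attain the first best.

\begin{remark}
These environments meet both hypotheses under which ranking-based mechanisms are approximately optimal (Niemeyer and Preusser 2024, Theorem 6), in probability over the table and the profile. A positive fraction of agents is close to the top. Given $i$'s peer value, the other agents outrank $i$ independently, with probabilities that do not depend on $i$'s report. Hoeffding's inequality and a union bound over the $nm$ unilateral reports then show that informational size vanishes.

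Informational smallness therefore does not make jury mechanisms approximately optimal, since an optimal jury mechanism can be taken to be deterministic. Nor does it rescue any other deterministic mechanism.\footnote{The online appendix of Niemeyer and Preusser proposes an example for the claim about juries, built from independent triples of agents. That example appears not to work. With two jurors in each of $\ell$ triples, the principal learns every candidate's peer value, and some candidate has peer value $1$ with probability $1-3^{-\ell}$. Theorem~\ref{thm:random} supplies an example.}
\end{remark}

\section{Related Literature}\label{sec:lit}

The model and the representation of mechanisms as fractional stable sets come from Niemeyer and Preusser (2024). Their Theorems 2 and 3 show that stochastic extreme points exist and are numerous. Our results give the payoff consequences. We are not aware of an earlier example in their model with $\OPT_1/\OPT$ tending to zero, or of earlier bounds in terms of lottery size. DIC coincides with impartiality in the peer selection literature (Alon et al.\ 2011; Holzman and Moulin 2013), which mostly fixes a nomination-based objective.

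The value of randomization varies widely across mechanism design problems. Chen et al.\ (2019) show that stochastic mechanisms have deterministic equivalents under Bayesian incentive constraints with independent, atomless types. Our random environments have independent and finely divided types, so no approximate analogue holds under DIC. In single-item auctions with correlated values, randomization raises revenue by at most a constant factor (Dobzinski et al.\ 2015). In multi-good monopoly the gain is unbounded (Briest et al.\ 2015), and Hart and Nisan (2019) relate revenue to the size of the menu. Lottery size plays a similar role here, although our agents have no private preferences to screen.

Our positive results adapt known methods. Ticket mechanisms are randomized rounding with alteration (Raghavan and Thompson 1987; Bansal et al.\ 2012). The bound $2/n$ is the familiar one for stable sets in $n$-colorable graphs (Hochbaum 1983). The logarithmic factor in Theorem~\ref{thm:fixed} comes from the coloring theorems of Johansson (see Molloy 2019) and of Frieze and Mubayi (2013). Integrality gaps for general packing programs do not give our negative results, because here the constraints are fixed by the product structure of the type space and only the objective can be chosen.

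The negative results are in the spirit of transference and container theorems for sparse random sets (Conlon and Gowers 2016; Schacht 2016; Balogh et al.\ 2015; Saxton and Thomason 2015). We do not use those theorems. We bound a partition function through a local inequality, following the occupancy method of Davies et al.\ (2017). This allows unequal probabilities and growing $k$, and it yields the exact constant in Theorem~\ref{thm:exact}. The Poisson comparison uses an immigration--death process, as in Barbour (1988).

\section{Concluding Remarks}\label{sec:end}

\paragraph{Complementary information.}
In our hard environments, an agent's value is determined by all other reports together, and almost nothing can be inferred once a second report is missing. The results show that neither many agents nor informational smallness removes the need for lotteries. Assumptions that make reports substitutes may well do so.

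\paragraph{Remaining gaps.}
For $k\ge2$, we locate $g_k(n,\infty)$ only between $k/n$ and $(k+1)/n$. In random environments with $m=n$, the two thresholds differ by a factor of about $\ln\ln n$. The environments behind Theorem~\ref{thm:exact} use $\exp((\ln m)^{O(1)})$ agents, and we have not tried to minimize this number.

\paragraph{Computation and mandatory allocation.}
The ticket construction shrinks the lotteries of any given mechanism, including a ranking-based one, but it does not find an optimal mechanism. It also withholds the good at times. We leave open the corresponding trade-off for a principal who must always allocate.

\appendix
\section{Proofs}\label{app}

\subsection{Preliminaries}

We use two facts about lines.
\begin{itemize}
\item[(F1)] Two distinct lines share at most one profile.
\item[(F2)] A profile outside a line $v$ lies on at most one line that meets $v$.
\end{itemize}
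For (F2), let $v=(i,\theta'_{-i})$ and $\theta\notin v$. Agent $j$'s line through $\theta$ meets $v$ only if $\theta_{-i}$ and $\theta'_{-i}$ differ in coordinate $j$ alone, and this determines $j$. By (F2), three lines that meet pairwise have a common profile.

\begin{lemma}\label{lem:flat}
Consider random environments in which $X_v$ is Bernoulli with mean $\lambda/n$, where $\lambda/\ln m\to\infty$. There are mechanisms $q$ with $q_v\le X_v/\lambda$ for all $v$ and $U(q)\to1$ in probability.
\end{lemma}

\begin{proof}
Let $\varepsilon=((\ln m)/\lambda)^{1/3}$. Call $v$ good if $X_v=1$. Put $q_v=1/((1+\varepsilon)\lambda)$ if $v$ is good and no profile on $v$ lies on more than $(1+\varepsilon)\lambda$ good lines. Put $q_v=0$ otherwise. This is feasible.

Eventually $\varepsilon\lambda\ge2$. Given that $v$ is good, Chernoff's bound shows that it is excluded with probability at most $m\exp(-\varepsilon^2\lambda/12)\to0$. The expected number of good lines is $\lambda M$, so $\E U(q)\to1$. Since $U(q)\le1$, the claim follows.
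\end{proof}

\subsection{Proof of Theorem~\ref{thm:tickets}}

Apply the ticket construction to an optimal mechanism $q$, and call the result $q'$. A Poisson variable $N$ satisfies $\E[Nf(N)]=\E[N]\,\E[f(N+1)]$. Hence $\E q'_v$ equals $\tau q_v$ times the probability that no profile on $v$ is overbooked after one extra ticket is given to $v$.

The number of tickets at a profile is Poisson with mean at most $\tau k$. By Chernoff's bound, it is at least $k$ with probability at most $e^{-kh(\tau)}$. Therefore
\[
\E q'_v\ge\tau\bigl(1-me^{-kh(\tau)}\bigr)q_v .
\]
Only lines with $w_v\ge0$ receive tickets, so some draw of $q'$ earns the stated share of $\OPT$. For the last claim, take $\tau=1-\varepsilon/2$ and use $h(\tau)\ge(1-\tau)^2/2$. \qed

\subsection{The blocking inequality}

Let all agents have $m$ types. Fix positive integers $k$ and $K$, put $D=K+k$, and fix numbers $z_1,\dots,z_K>0$.

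A labeling $\sigma\colon V\to\{0,\dots,K\}$ is \emph{admissible at $\theta$} if at most $k$ lines through $\theta$ have nonzero labels and their labels sum to at most $D$. It is \emph{admissible} if this holds at every profile. Lowering labels preserves admissibility. If $q$ has lottery size at most $k$, then $\sigma_v=\lceil Kq_v\rceil$ is admissible.

Give an admissible labeling the weight $\prod_{v:\sigma_v>0}z_{\sigma_v}$, and let $Z$ be the total weight. Draw $\sigma$ with probability proportional to its weight. By symmetry,
\[
\gamma_\ell=n\Pr[\sigma_v=\ell]
\]
does not depend on $v$. It is the expected number of lines with label $\ell$ through any given profile. The expected number of such lines overall is $M\gamma_\ell$.

Fix a profile $\theta$. Its \emph{star} is the list of labels of the lines through it. Condition on all other labels. For $v\ni\theta$, the \emph{cap} $b_v$ is the largest label that $v$ can take without violating admissibility at another profile of $v$. By (F1), the conditional law $P_\theta$ of the star is proportional to the weight, restricted to stars that respect the caps and are admissible at $\theta$.

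A star with $\sigma_v=0$ \emph{blocks} $(v,\ell)$ if changing $\sigma_v$ to $\ell$ makes it inadmissible at $\theta$. Let $\beta_\theta(v,\ell)$ be the $P_\theta$-probability of this event given $\sigma_v=0$. It depends only on the caps of the other lines through $\theta$. For $1\le\ell\le b_v$,
\begin{equation}\label{eq:local}
P_\theta(\sigma_v=\ell)=z_\ell\,P_\theta(\sigma_v=0)\bigl(1-\beta_\theta(v,\ell)\bigr)\le z_\ell .
\end{equation}
Define
\[
\Phi_\theta=\sum_{v\ni\theta}\sum_{\ell=1}^KP_\theta(\sigma_v=\ell)\,\beta_\theta(v,\ell).
\]

\begin{lemma}\label{lem:blocking}
For every profile $\theta$,
\[
\E\Phi_\theta\le\frac1m\sum_{\ell=1}^K\gamma_\ell\ln\frac{nz_\ell}{\gamma_\ell}.
\]
\end{lemma}

\begin{proof}
Fix a line $v$ and a label $\ell\ge1$. Let $\mathcal O$ denote the labels of the lines that do not meet $v$. By (F1), every other line that meets $v$ passes through exactly one profile of $v$. By (F2), the constraint at a profile outside $v$ involves at most one such line.

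Two things follow. First, $\mathcal O$ determines the caps of these lines, and hence determines $B=\sum_{\theta\in v}\beta_\theta(v,\ell)$. Second, given $\mathcal O$ and $\sigma_v=0$, the stars at the $m$ profiles of $v$ are independent.

Let $A$ be the event that $\sigma_v=0$ and none of these stars blocks $(v,\ell)$. Then
\[
\Pr[A\mid\mathcal O]\le\prod_{\theta\in v}\bigl(1-\beta_\theta(v,\ell)\bigr)\le e^{-B}.
\]
So $\E[\mathbf 1_Ae^B]\le1$, and Jensen's inequality gives $\E[B\mid A]\le\ln(1/\Pr[A])$.

Changing $\sigma_v$ to $\ell$ maps $A$ bijectively onto $\{\sigma_v=\ell\}$. This map preserves $\mathcal O$ and multiplies weights by $z_\ell$. Thus $z_\ell\Pr[A]=\gamma_\ell/n$, and
\[
\E\bigl[\mathbf 1\{\sigma_v=\ell\}\,B\bigr]\le\frac{\gamma_\ell}n\ln\frac{nz_\ell}{\gamma_\ell}.
\]
Sum over $\ell$ and over the $nM$ lines. The left side becomes $\sum_\theta\E\Phi_\theta$, which consists of $mM$ equal terms.
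\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

For every $\tau<t(\kappa)$ we have $me^{-kh(\tau)}\to0$. Theorem~\ref{thm:tickets} therefore gives $\liminf g_k(\infty,m)\ge t(\kappa)$. This settles $\kappa=\infty$. The case $\kappa=0$ follows from the others because $g_k$ is nondecreasing in $k$.

So let $0<\kappa<\infty$, write $t=t(\kappa)$, and fix $\varepsilon\in(0,1-t)$. Put
\[
K=\lceil k/\varepsilon\rceil,\qquad\lambda=(\ln m)^2,\qquad r=(\ln m)^3,\qquad n=\lceil m\lambda Ke^{rK}\rceil .
\]
Take the random environment in which $X_v$ is Bernoulli with mean $\lambda/n$. By Lemma~\ref{lem:flat}, $\OPT\to1$. We show that, with probability tending to one,
\begin{equation}\label{eq:goal}
\OPT_k\le(t+\varepsilon)(1+\varepsilon)+o(1).
\end{equation}
Since $\varepsilon$ is arbitrary, this proves the theorem. Use the random labeling above with $z_\ell=(\lambda/n)e^{r\ell}$, and note that $\sum_\ell z_\ell\le1/m$.

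\medskip\noindent\textbf{Step 1.} \emph{Reduction to the random labeling.}
Let $Z_X$ be the sum of $\exp(r\sum_v\sigma_v)$ over the admissible labelings that vanish wherever $X_v=0$. Then $\E Z_X=Z$. By Markov's inequality, $\ln Z_X\le\ln Z+M$ with probability at least $1-e^{-M}$. If $q$ has lottery size at most $k$, the labeling $X_v\lceil Kq_v\rceil$ shows that $\ln Z_X\ge rKM\,U(q)$.

Next, $\ln Z$ equals the expected log weight of $\sigma$ plus the entropy of $\sigma$. The entropy is at most the sum of the entropies of the labels. Each label has entropy at most $\sum_{\ell\ge1}(\gamma_\ell/n)\ln(en/\gamma_\ell)$. Using $\gamma\ln(e\lambda/\gamma)\le\lambda$, we obtain
\begin{equation}\label{eq:entropy}
\frac{\ln Z}M\le\sum_\ell\gamma_\ell\ln\frac{enz_\ell}{\gamma_\ell}\le K\lambda+r\sum_\ell\ell\gamma_\ell .
\end{equation}
Hence $\OPT_k\le K^{-1}\sum_\ell\ell\gamma_\ell+o(1)$ with probability tending to one. As $D/K\le1+\varepsilon$, it suffices to show that
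\begin{equation}\label{eq:load}
\sum_\ell\ell\gamma_\ell\le(t+\varepsilon)D+o(K).
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Pairs that are often blocked contribute little.}
Fix $\theta$ and let $\beta_0=(\ln m)^5/m$. Given the caps, call a pair $(v,\ell)$ with $v\ni\theta$ and $1\le\ell\le b_v$ \emph{safe} if $\beta_\theta(v,\ell)\le\beta_0$.

Since $\sum_\ell\ell\gamma_\ell\le D$, Lemma~\ref{lem:blocking} and the second inequality in \eqref{eq:entropy} give $\E\Phi_\theta=O((\ln m)^4/m)$. The expected number of unsafe pairs present in the star is at most $\E\Phi_\theta/\beta_0=o(1)$. They contribute $o(K)$ to the left side of \eqref{eq:load}.

Now fix the caps and put
\[
\Lambda=\sum_{(v,\ell)\text{ safe}}z_\ell,\qquad Y=\sum_{(v,\ell)\text{ safe}}\ell z_\ell .
\]
By \eqref{eq:local}, the safe pairs contribute at most $Y$ to the conditional expected sum of labels. It remains to show that $Y\le(t+\varepsilon)D$ for all large $m$, whatever the caps.

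\medskip\noindent\textbf{Step 3.} \emph{A Poisson sample of safe pairs is rarely overbooked.}
Take a Poisson number of copies of each safe pair $(v,\ell)$, independently and with mean $z_\ell$. Call this sample overbooked if it has more than $k$ items or its labels sum to more than $D$. We claim that, for large $m$,
\begin{equation}\label{eq:rare}
\Pr[\text{overbooked}]\le4k\beta_0=m^{-1+o(1)}.
\end{equation}

By \eqref{eq:local}, $P_\theta(\sigma_v>0)\le1/m$, and each safe pair is present with probability at least $z_\ell(1-1/m)(1-\beta_0)$. At most $k$ pairs are present, so $\Lambda\le2k$.

Consider the following process in continuous time. Each pair $(v,\ell)$ with $\ell\le b_v$ arrives at Poisson rate $z_\ell$. Each arrival has an independent exponential lifetime of mean one. An arrival is admitted if $\sigma_v=0$ and the current star does not block it. It then sets $\sigma_v=\ell$ for its lifetime. By detailed balance, $P_\theta$ is stationary for this process. Start the process from $P_\theta$, with fresh lifetimes for the labels initially present.

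Safe arrivals are rejected at rate at most $\Lambda(1/m+\beta_0)\le4k\beta_0$. At any time $T$, the expected number of rejected safe arrivals that are still alive is therefore at most $4k\beta_0$. If there are none, the living safe arrivals are part of an admissible star and so are not overbooked. The numbers of living safe arrivals, admitted or not, are independent Poisson variables with means $z_\ell(1-e^{-T})$. Letting $T\to\infty$ proves \eqref{eq:rare}.

\medskip\noindent\textbf{Step 4.} \emph{A higher fill rate contradicts \eqref{eq:rare}.}
Choose $\eta>0$ so small that $t'=(t+\varepsilon)/(1+\eta)$ satisfies
\[
c:=h(t)-(1+\eta)h(t')-\eta\ln(1/t')>0 .
\]
Suppose $Y>(t+\varepsilon)D$. Put $s=(1+\eta)\min\{D/Y,\,k/\Lambda\}$, so that $s\le1/t'$ and $s\Lambda\le(1+\eta)k$. Multiply all the Poisson means by $s$.

In the scaled sample, one of two things holds. Either the sum of labels has mean $(1+\eta)D$ and variance at most $(1+\eta)KD\le(1+\eta)D^2$, or the number $N$ of items has mean and variance $(1+\eta)k$. In both cases, Cantelli's inequality shows that the scaled sample is overbooked with probability at least
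\[
c'=\frac{\eta^2}{1+\eta+\eta^2}.
\]
If $s\le1$, the original sample is overbooked with at least this probability, contradicting \eqref{eq:rare}.

Let $s>1$. By Chebyshev's inequality, the scaled sample has $N\le s\Lambda+\eta k$ with probability $1-O(1/k)$. On this event, the likelihood ratio of the original law to the scaled law is
\[
s^{-N}e^{(s-1)\Lambda}\ \ge\ \exp\bigl(-s\Lambda\,h(1/s)-\eta k\ln s\bigr)\ \ge\ e^{-k(h(t)-c)} .
\]
So, for large $m$, the original sample is overbooked with probability at least
\[
\tfrac{c'}2\,e^{-k(h(t)-c)}=m^{-1+c\kappa+o(1)} .
\]
This again contradicts \eqref{eq:rare}. The constants do not depend on the caps, so \eqref{eq:load} and \eqref{eq:goal} follow. \qed

\subsection{Proof of Corollary~\ref{cor:units}}

Let $q$ be optimal for $k$ units. Select each line $v$ independently with probability $\tau q_v$. Cancel a selected line if one of its profiles lies on more than $k$ selected lines. The remaining lines form a deterministic mechanism. By Chernoff's bound, a selected line is cancelled with probability at most $me^{-kh(\tau)}$. This gives the lower bound $t(\kappa)$.

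For the upper bound, let $0<\kappa<\infty$ and use the environments from the proof of Theorem~\ref{thm:exact}. Eventually $k\le\lambda$, so $k$ times the mechanism of Lemma~\ref{lem:flat} is feasible with $k$ units. It earns $(1-o(1))k$. A deterministic $k$-unit mechanism divided by $k$ is a one-unit mechanism of lottery size at most $k$. It therefore earns at most $k\,\OPT_k$, and \eqref{eq:goal} applies. For $\kappa=0$, use the environments for an arbitrarily small positive $\kappa$ and the monotonicity of $\OPT_k$ in $k$. For $\kappa=\infty$ there is nothing more to prove. \qed

\subsection{Small lotteries in random environments}

The next lemma gives the negative parts of Theorems~\ref{thm:rich}--\ref{thm:random}.

\begin{lemma}\label{lem:transfer}
Consider a random environment with $\E X_v=\rho>0$. Let $\varepsilon\in(0,1/2]$ and $0<x\le1/\rho$, and suppose that
\[
\delta:=48k^2\varepsilon^{-4}\bigl((\ln n)/m\bigr)^{1/k}\le1 .
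\]
Then, with probability at least $1-1/m$,
\[
\OPT_k\le\frac1{\ln(1+x)}\left[\frac{1+\varepsilon}{1-\varepsilon}\bigl(\rho x+\delta\ln(en)\bigr)+\frac{\ln m}M\right].
\]
\end{lemma}

\begin{proof}
Let $K=\lceil k/\varepsilon\rceil$. Use the random labeling with $z_1=\dots=z_K=z\le1/K$. Write $Z(z)$ for the total weight and $\gamma(z)=\sum_\ell\gamma_\ell$.

\medskip\noindent\textbf{Step 1.} \emph{A local bound.}
Fix $\theta$ and the caps, and let $\Gamma=\sum_{v\ni\theta}P_\theta(\sigma_v>0)$. We claim that
\begin{equation}\label{eq:star}
\Gamma\le zD+C_0z^{-k}\Phi_\theta,\qquad\text{where } C_0=kK(2K+2)^k .
\end{equation}
By \eqref{eq:local}, $\Gamma\le z\sum_{v\ni\theta}b_v$. So we may assume that the caps sum to more than $D$. Let $a$ be the number of positive caps.

Consider a pair $(v,\ell)$ with $1\le\ell\le b_v$, and suppose that $a>k$ or $\ell=b_v$. Start from any admissible star that respects the caps and has $\sigma_v=0$. If it does not already block $(v,\ell)$, raise the other labels toward their caps, one unit at a time. With all of them at their caps, adding $(v,\ell)$ would be inadmissible. So there is a first star in this sequence that blocks $(v,\ell)$. That star is admissible, because its predecessor had at most $k-1$ nonzero labels with sum at most $D-1$.

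Hence every admissible star with $\sigma_v=0$ lies below an admissible blocking star. Each such blocking star lies above at most $(K+1)^k$ stars, and its weight is at least $z^k$ times the weight of each. It follows that
\[
\beta_\theta(v,\ell)\ge\beta_1:=\bigl(z/(K+1)\bigr)^k .
\]

If $a>k$, this bound holds for all pairs, so $\Phi_\theta\ge\beta_1\Gamma$. If $a\le k$, the admissible stars have total weight at most $(1+zK)^k\le2^k$. Any $v$ with $b_v\ge1$ then satisfies $P_\theta(\sigma_v=b_v)\ge z2^{-k}$. So $\Phi_\theta\ge z2^{-k}\beta_1$, while $\Gamma\le zkK$. In both cases \eqref{eq:star} holds.

\medskip\noindent\textbf{Step 2.} \emph{A bound on $Z(z)$.}
Put $z_0=\delta/K$. We have $K(2K+2)\le16k^2\varepsilon^{-2}$ and $(kK/\varepsilon)^{1/k}\le3\varepsilon^{-2}$. Therefore $mz_0^k\ge C_0(\ln n)/\varepsilon$.

Let $z_0\le z\le1/K$, and suppose that $\gamma=\gamma(z)>zD$. Lemma~\ref{lem:blocking} and concavity give
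\[
\E\Phi_\theta\le\frac\gamma m\ln\frac{Knz}\gamma\le\frac{\gamma\ln n}m .
\]
Taking expectations in \eqref{eq:star} yields $\gamma\le zD+\varepsilon\gamma$. Thus $\gamma(z)\le zD/(1-\varepsilon)$ on all of $[z_0,1/K]$.

The derivative of $\ln Z$ with respect to $\ln z$ is $M\gamma(z)$, and $Z(0)=1$. The second derivative is a variance, so $\gamma$ is nondecreasing. Also $\gamma(z)\le nKz$ by \eqref{eq:local}. Integrate $\gamma(z)/z$, using the bound $nKz$ below $z_0/n$, the bound $\gamma(z_0)$ between $z_0/n$ and $z_0$, and the bound $zD/(1-\varepsilon)$ above $z_0$. For all $z\le1/K$, this gives
\begin{equation}\label{eq:Z}
\frac{\ln Z(z)}M\le\frac D{1-\varepsilon}\bigl(z+z_0\ln(en)\bigr).
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{From labelings to payoffs.}
Let $Z_X$ be the sum of $\prod_{v:\sigma_v>0}(xX_v/K)$ over all admissible labelings. Then $\E Z_X=Z(\rho x/K)$. So $\ln Z_X\le\ln Z(\rho x/K)+\ln m$ with probability at least $1-1/m$.

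If $q$ has lottery size at most $k$, every labeling below $\lceil Kq\rceil$ is admissible. Hence
\[
Z_X\ge\prod_v\Bigl(1+\frac{xX_v\lceil Kq_v\rceil}K\Bigr)\ge\prod_v(1+xX_vq_v)\ge(1+x)^{MU(q)} .
\]
Combine this with \eqref{eq:Z} and $D/K\le1+\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rich}}

\paragraph{Guarantees.}
Let $q$ be optimal. Some $k$ agents account for at least a share $k/n$ of $U(q)$. Dropping the others gives $\OPT_k\ge(k/n)\OPT$.

Likewise, some pair $i,j$ accounts for at least a share $2/n$. Fix the types of the remaining agents. Every resulting line of $i$ meets every resulting line of $j$. So the largest probability on the former and the largest probability on the latter sum to at most one. Let $W_i$ and $W_j$ be the total weights of the positive-weight lines in the two families. The pair's contribution is at most $\max\{W_i,W_j\}$. Selecting all positive-weight lines in the better family attains this amount. Doing so for every profile of the remaining agents gives a deterministic mechanism. Thus $\OPT_1\ge(2/n)\OPT$.

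\paragraph{The environment.}
Fix $n$ and $k$, let $m\to\infty$, and put $\rho=m^{-2/(2k+1)}$. Let $L$ contain each line independently with probability $\rho$. Let $L'$ consist of the lines in $L$ on which no profile lies on more than $k+1$ lines of $L$. Put
\[
p=\binom{n-1}k\rho^k(1-\rho)^{n-1-k},
\]
so that $mp=\Theta(m^{1/(2k+1)})$. For any fixed $\varepsilon'>0$, the following statements hold with probability tending to one.
\begin{enumerate}
\item[(a)] $|L|=(1+o(1))n\rho M$, by Chernoff's bound.
\item[(b)] $|L\setminus L'|=o(\rho M)$. Indeed, a line in $L$ is excluded with probability $O(m\rho^{k+1})=o(1)$, and Markov's inequality applies.
\item[(c)] On every line, $(1+o(1))mp$ profiles lie on exactly $k$ other lines of $L$. This number is binomial with parameters $m$ and $p$, so Chernoff's bound and a union bound over the $nm^{n-1}$ lines apply.
\item[(d)] Every $q$ of lottery size at most $k$ satisfies $\sum_{v\in L}q_v\le(1+\varepsilon')\rho M$. This is Lemma~\ref{lem:transfer} with $x$ and $\varepsilon$ equal to a small constant, because $\delta=O(m^{-1/k})=o(\rho)$ and $(\ln m)/M=o(\rho)$.
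\end{enumerate}

Fix such a set $L$. Let $S$ be the set of profiles that lie on exactly $k+1$ lines of $L$, all of them in $L'$. By (a)--(c),
\[
|S|=(1+o(1))\,\frac{n\rho M\cdot mp}{k+1}.
\]
Let the type profile be uniform on $S$. Set $u_i=1$ if $(i,\theta_{-i})\in L'$ and $u_i=0$ otherwise.

Assigning $1/(k+1)$ to every line in $L'$ is feasible and earns $1$. Exactly $k+1$ agents have payoff $1$ at every profile in $S$, so the uniform allocation earns $(k+1)/n$. By (c) and (d), a mechanism $q$ of lottery size at most $k$ earns
\[
\sum_{v\in L'}q_v\frac{|v\cap S|}{|S|}\le(1+o(1))(1+\varepsilon')\frac{k+1}n .
\]
Take $\varepsilon'$ small and $m$ large. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

\paragraph{Upper bound.}
Take $n=m^3$, and let $X_v$ be Bernoulli with mean $\rho=(\ln m)^2/n$. By Lemma~\ref{lem:flat}, $\OPT\to1$. Lemma~\ref{lem:transfer} with $\varepsilon=1/2$ and $x=m$ gives $\OPT_k=O(\delta)=O(((\ln m)/m)^{1/k})$ with probability tending to one.

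\paragraph{Lower bound.}
We use the following coloring theorem. For each $k\ge1$ there is a constant $C_k$ with this property. Let a $(k+1)$-uniform hypergraph have maximum degree at most $\Delta\ge3$, and let any two of its edges share at most one vertex. If $k=1$, assume also that it has no triangle. Then its vertices can be colored with at most $C_k(\Delta/\ln\Delta)^{1/k}$ colors so that no edge is monochromatic. For $k=1$ this is Johansson's theorem (see Molloy 2019). For $k\ge2$ it is due to Frieze and Mubayi (2013).

Fix an environment and an optimal mechanism $q$. Put $\alpha=m^{-2/(2k+1)}$ and $\Delta=4m\alpha^k=4m^{1/(2k+1)}$. Sample each line $v$ independently with probability $\alpha q_v$. Discard a sampled line if one of its profiles lies on more than $k$ other sampled lines, or if more than $\Delta$ of its profiles lie on at least $k$ other sampled lines.

A given profile lies on at least $j$ other sampled lines with probability at most $\alpha^j$. So a sampled line is discarded with probability at most $m\alpha^{k+1}+1/4$, which is at most $1/2$ for large $m$. For some draw, the surviving lines therefore have total weight at least $(\alpha/2)\OPT$.

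Form a hypergraph on the survivors, with one edge for each profile that lies on $k+1$ of them. No profile lies on more. The maximum degree is at most $\Delta$, and (F1) shows that two edges share at most one vertex. For $k=1$, a triangle would by (F2) put three survivors through one profile. So the coloring theorem applies.

Each color class has at most $k$ lines through any profile. Assigning $1/k$ to the lines in a class is therefore a mechanism of lottery size at most $k$. The best class earns at least
\[
\frac{\alpha\,\OPT}{2kC_k(\Delta/\ln\Delta)^{1/k}}=\Omega\Bigl(\bigl((\ln m)/m\bigr)^{1/k}\Bigr)\OPT . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:random}}

Fix $\varepsilon>0$. The indicators of the events $X_v>u^*-\varepsilon$ are i.i.d.\ with a fixed positive mean, and $n/\ln m\to\infty$. Applying Lemma~\ref{lem:flat} to these indicators gives $\OPT\ge u^*-\varepsilon-o(1)$. Since $\OPT\le u^*$, we obtain $\OPT\to u^*$. Theorem~\ref{thm:tickets} then gives the rest of part 1.

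For part 2, assume $\rho>0$, as the claim is trivial otherwise. Always allocating to agent $1$ earns $\rho+o(1)$ by the law of large numbers. The hypothesis implies that $m\to\infty$ and that $\delta\ln(en)\to0$ for each fixed $\varepsilon$. Lemma~\ref{lem:transfer} with $x=\varepsilon$ gives
\[
\OPT_k\le\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac{\varepsilon}{\ln(1+\varepsilon)}\,\rho+o(1)
\]
with probability tending to one. Let $\varepsilon\to0$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alon, N., F. Fischer, A. Procaccia and M. Tennenholtz (2011). Sum of us: Strategyproof selection from the selectors. \emph{Proceedings of TARK}.

Balogh, J., R. Morris and W. Samotij (2015). Independent sets in hypergraphs. \emph{Journal of the American Mathematical Society} 28.

Bansal, N., N. Korula, V. Nagarajan and A. Srinivasan (2012). Solving packing integer programs via randomized rounding with alterations. \emph{Theory of Computing} 8.

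Barbour, A. D. (1988). Stein's method and Poisson process convergence. \emph{Journal of Applied Probability} 25A.

Briest, P., S. Chawla, R. Kleinberg and S. M. Weinberg (2015). Pricing lotteries. \emph{Journal of Economic Theory} 156.

Chen, Y.-C., W. He, J. Li and Y. Sun (2019). Equivalence of stochastic and deterministic mechanisms. \emph{Econometrica} 87.

Conlon, D. and W. T. Gowers (2016). Combinatorial theorems in sparse random sets. \emph{Annals of Mathematics} 184.

Davies, E., M. Jenssen, W. Perkins and B. Roberts (2017). Independent sets, matchings, and occupancy fractions. \emph{Journal of the London Mathematical Society} 96.

Dobzinski, S., H. Fu and R. Kleinberg (2015). Approximately optimal auctions for correlated bidders. \emph{Games and Economic Behavior} 92.

Frieze, A. and D. Mubayi (2013). Coloring simple hypergraphs. \emph{Journal of Combinatorial Theory, Series B} 103.

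Hart, S. and N. Nisan (2019). Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183.

Hochbaum, D. S. (1983). Efficient bounds for the stable set, vertex cover and set packing problems. \emph{Discrete Applied Mathematics} 6.

Holzman, R. and H. Moulin (2013). Impartial nominations for a prize. \emph{Econometrica} 81.

Molloy, M. (2019). The list chromatic number of graphs with small clique number. \emph{Journal of Combinatorial Theory, Series B} 134.

Niemeyer, A. and J. Preusser (2024). Optimal allocation with peer information. arXiv:2410.08954.

Raghavan, P. and C. D. Thompson (1987). Randomized rounding: A technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica} 7.

Saxton, D. and A. Thomason (2015). Hypergraph containers. \emph{Inventiones Mathematicae} 201.

Schacht, M. (2016). Extremal results for random discrete structures. \emph{Annals of Mathematics} 184.

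\endgroup
\end{document}
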